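\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{myalgorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\Mat}{{\sf Mat}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lm}{{\underline\lambda|\underline\mu}}

\begin{document}
\pagestyle{plain}
\title{A Buchberger-type criterion for bicrystalline ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
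Price--Stelzer--Yong proved that one can decide whether a Levi-stable ideal in the coordinate ring of matrices is \emph{bicrystalline}. Their test sets can have exponential size. We give a criterion on pairs of lead terms that decides the property in polynomial time from a Gr\"obner basis. For a basis of degree $d\geq 2$, it lowers the degree that must be inspected from $2d+1$ to $\lfloor(4d+1)/3\rfloor$. This is optimal for monomial ideals for every $d$, and for Levi-stable ideals for infinitely many $d$. Deciding if \emph{some} term order works, given a universal Gr\"obner basis, is NP-complete. We also extend their Littlewood--Richardson rule to all Levi-stable ideals, and classify the bicrystalline $GL_m\times GL_n$-stable ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Gr\"obner basis expresses the torus character of a coordinate ring as a count of standard monomials. When a larger reductive group acts, one would like to sort these monomials into irreducible characters. A.~Price--A.~Stelzer--A.~Yong \cite{PSY1, PSY} do this for ideals of $R=\C[\Mat_{m,n}]$ that are stable under a Levi subgroup of $GL_m\times GL_n$. They call such an ideal \emph{bicrystalline} if its standard monomials are closed under the crystal operators of M.~Kashiwara \cite{Kashiwara}, in the matrix form due to V.~I.~Danilov--G.~A.~Koshevoi \cite{DK} and M.~van Leeuwen \cite{vL}. For bicrystalline ideals they obtain a generalized Littlewood--Richardson rule \cite[Theorem~5.4]{PSY}.

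The main theorem \cite[Theorem~3.1]{PSY} states that the bicrystalline property is decidable, whether or not the term order is specified. The algorithm multiplies each lead term of a Gr\"obner basis by all monomials of bounded degree in two adjacent rows or columns. For a basis of degree $d$, the resulting \emph{test sets} reach degree $2d+1$, and \cite[Example~3.8]{PSY} shows that test sets can need this degree. Later work of Price--Stelzer--S.~Sverrisd\'ottir \cite{PSS} and I.~Cavey--A.~Hardt--Yong \cite{CHY} treats further families of ideals. We know of no earlier improvement to the decision procedure.

A test set handles one operator at a time. We instead use the raising and lowering operators together, and induct on degree. A failure of least degree can then be recovered from just two lead terms, much as a failure of the Gr\"obner property is detected by one of B.~Buchberger's $S$-pairs \cite{Buchberger}.

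\subsection{Motivating examples}
In both examples $m=2$ and the Levi group is $GL_2\times T_n$, with $T_n$ the diagonal torus. Write $x_j=z_{1j}$, $y_j=z_{2j}$ and $\mm_j=\langle x_j,y_j\rangle$. The raising operator $e$ is recalled in Section~\ref{sec:prelim}.

\begin{example}[Test sets can be exponentially large]\label{exa:large}
Let $n=d+2$ and $I=\mm_n^d$, an ideal with $d+1$ generators. Let $M=Yx_n^d$, where $Y$ is a monomial of degree $d+1$ in $y_1,\dots,y_{n-1}$. Then $e(M)\neq\varnothing$. By \cite[Definition~2.12]{PSY}, a test set for $e$ contains a divisor $N\in I$ of $M$ with $e(N)\neq\varnothing$. The only such divisor is $M$. So \emph{every} test set for $e$ has at least $\binom{2d+1}{d}\geq 2^d$ elements.
\end{example}

\begin{example}[A late failure]\label{exa:late}
Let $n=3$. Let $I$ be generated by $\mm_1^4+\mm_2^4+\mm_3^4$ and the coefficients in $\xi$ of
$(\xi x_1+y_1)(\xi x_2+y_2)^3(\xi x_3+y_3)$.
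Under a diagonal term order, $I$ has a Gr\"obner basis of degree $7$, and its standard monomials are crystal closed through degree $8$ (Section~\ref{sec:sharp}). Two of its lead terms are $g$ and $g'$ below, written as exponent matrices:
\[
g=\begin{bmatrix}1&1&3\\0&2&0\end{bmatrix},\quad
g'=\begin{bmatrix}0&1&0\\2&2&1\end{bmatrix},\quad
N=\begin{bmatrix}0&1&3\\3&2&0\end{bmatrix},\quad
e(N)=\begin{bmatrix}1&1&3\\2&2&0\end{bmatrix}.
\]
To get $N$, join the first column of $g'$ to the last two columns of $g$, and add $1$ in position $(2,1)$. Now $N$ is standard, while $e(N)$ is divisible by $g$. So $I$ is not bicrystalline for this order. We call $N$ a \emph{splice}.
\end{example}

\subsection{Summary of results; organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} proves our main result (Theorems~\ref{thm:main} and~\ref{thm:splice}). Given a Gr\"obner basis with $r$ elements, the bicrystalline property is decided by inspecting at most $4mnr^2$ explicit monomials, and hence in polynomial time. If the basis has degree at most $d$, where $d\geq 2$, a failure is already visible in degree at most $\lfloor(4d+1)/3\rfloor$. Section~\ref{sec:sharp} shows that this bound is sharp (Theorem~\ref{thm:sharp}).

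Section~\ref{sec:NP} treats the other half of \cite[Theorem~3.1]{PSY}, where no term order is specified. Given a universal Gr\"obner basis, that problem is NP-complete (Theorem~\ref{thm:NP}).

Section~\ref{sec:LR} gives a Littlewood--Richardson rule without the bicrystalline hypothesis (Theorem~\ref{thm:LR}) and settles \cite[Problem~5.11]{PSY}. Section~\ref{sec:GL} answers the decision problem in closed form for the group $GL_m\times GL_n$ (Theorem~\ref{thm:GL}), which solves \cite[Problem~8.17]{PSY}. Section~\ref{sec:end} records what remains open.

\section{Bicrystalline ideals and height functions}\label{sec:prelim}

\subsection{Notation and preliminaries}
Let $R=\C[Z]$, where $Z=[z_{ij}]$ is an $m\times n$ matrix of variables. We identify a monomial with its exponent matrix, but write it multiplicatively. Its \emph{multidegree} is the list of its row and column sums. A statement such as $M/u\in J$ includes the assertion that $M/u$ is a monomial.

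Let ${\bf L}\leq GL_m\times GL_n$ be a Levi group of pairs of block diagonal matrices, acting by $F(Z)\mapsto F(g^tZh)$. A row index $i$ is \emph{admissible} if rows $i$ and $i+1$ lie in the same block, and likewise for columns. For a subspace $W\subseteq R$ and a term order $\prec$, let $\Mat_\prec W$ be the set of lead monomials of nonzero elements of $W$. A term order is \emph{diagonal} or \emph{antidiagonal} if it selects that term from every minor of $Z$. It suffices to check this on $2\times 2$ minors.

Fix a row index $i$, and write
\[x_k=z_{ik},\qquad y_k=z_{i+1,k},\qquad \tau_k=y_k/x_k.\]
Let $a_k$ and $b_k$ be the exponents of $x_k$ and $y_k$ in a monomial $M$. The \emph{bracket sequence} of $M$ lists, for $k=1,\dots,n$ in turn, $a_k$ copies of {\tt )} followed by $b_k$ copies of {\tt (}. Match brackets in the usual way. If the rightmost unmatched {\tt )} is in column $k$, then $f_i^{\sf row}(M)=\tau_kM$. If the leftmost unmatched {\tt (} is in column $k$, then $e_i^{\sf row}(M)=M/\tau_k$. In both cases we say the operator \emph{acts at $k$}. If the bracket does not exist, the output is $\varnothing$. These two operators undo one another and do not change the matched pairs. We abbreviate them to $f$ and $e$. Column operators are defined by transposing.

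Let $\sigma$ reverse the order of the columns and swap rows $i$ and $i+1$. It reflects the bracket sequence, so $\sigma e=f\sigma$.

\begin{definition}
A \emph{violation} of a monomial ideal $J$ is a pair of monomials $\{M,\varphi(M)\}$ with exactly one member in $J$, where $\varphi$ is an operator with admissible index. An ${\bf L}$-stable ideal $I$ is \emph{bicrystalline} for $\prec$ if $\init_\prec I$ has no violation.
\end{definition}

This agrees with \cite[Definition~2.5]{PSY}, by \cite[Proposition~2.7]{PSY}.

\subsection{Height functions}
We use the standard lattice path description of the operators. For $0\leq t\leq n+1$, with $a_{n+1}=0$, let
\[h_M(t)=\sum_{1\leq s\leq t}a_s-\sum_{1\leq s<t}b_s .\]
The \emph{first maximum} and \emph{last maximum} of $h_M$ are the least and greatest $t$ at which it is largest.

\begin{lemma}\label{lemma:height}
Let $M$ be a monomial.
\begin{itemize}
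\item[(I)] If the first maximum of $h_M$ is $0$, then $f(M)=\varnothing$. Otherwise $f$ acts there.
\item[(II)] If the last maximum of $h_M$ is $n+1$, then $e(M)=\varnothing$. Otherwise $e$ acts there.
\item[(III)] Let $q<l$. If $h_M(l)\leq h_M(q)$, every {\tt )} in column $l$ is matched with a {\tt (} in a column $\geq q$. If $h_M(l)=h_M(q)+1$, this holds for all but the last {\tt )} in column $l$. If $h_M(l)\geq h_M(q)$, every {\tt (} in column $q$ is matched.
\end{itemize}
\end{lemma}
\begin{proof}
Read the bracket sequence as a walk from $0$, with {\tt )} a step up and {\tt (} a step down. Then $h_M(t)$ is the height after the up steps of column $t$, and $h_M(n+1)$ is the final height. An up step to height $v$ is matched if and only if the walk was at height $v$ earlier. Its partner is then the most recent down step from $v$. A down step from $v$ is matched if and only if the walk returns to $v$. This gives (III). It also shows that the last unmatched up step ends at the first visit to the greatest height, and the first unmatched down step starts at the last such visit. This gives (I) and (II).
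\end{proof}

Let $\chi_k(t)$ be $1$ for $t\geq k$ and $0$ otherwise. Let $\theta_k=\chi_k+\chi_{k+1}$, which is $0$ before $k$, $1$ at $k$, and $2$ after $k$. Then
\begin{equation}\label{eqn:change}
h_{M/x_k}=h_M-\chi_k,\qquad h_{M/y_k}=h_M+\chi_{k+1},\qquad h_{\tau_kM}=h_M-\theta_k .
\end{equation}
Variables outside rows $i,i+1$ do not affect $h_M$.

\section{The bicrystalline property is decidable in polynomial time}\label{sec:alg}

\begin{theorem}[Polynomial-time algorithm]\label{thm:main}
Let $I$ be an ${\bf L}$-stable ideal and $\prec$ any term order. Given the lead monomials of a Gr\"obner basis with $r$ elements of degree at most $d$, Algorithm~\ref{alg:splice} decides whether $I$ is bicrystalline for $\prec$. It applies operators to at most $4mnr^2$ monomials, and uses $O(m^2n^2r^3)$ additions and comparisons of integers of absolute value $O(d)$.
\end{theorem}

The running time is therefore polynomial even when exponents are written in binary.

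\subsection{The algorithm}
For a monomial $g$, let $g_{\leq k}$ be its part in columns $1,\dots,k$. Define $g_{<k}$, $g_{\geq k}$ and $g_{>k}$ similarly.

\begin{definition}[Splices]\label{def:splice}
For a finite set $\mathcal G$ of monomials, let $\mathcal S_i^{\sf row}$ consist of $\mathcal G$ and the \emph{splices}
\[z_{ik}\,g_{<k}\,g'_{\geq k}\quad\text{and}\quad z_{i+1,k}\,g_{\leq k}\,g'_{>k}\qquad (g,g'\in\mathcal G,\ 1\leq k\leq n).\]
We allow $g=g'$. Define $\mathcal S_j^{\sf col}$ by transposing.
\end{definition}

\begin{myalgorithm}[Splice algorithm]\label{alg:splice}\

\noindent\emph{Input:} A Levi group ${\bf L}$ and monomial generators $\mathcal G$ of $J=\init_\prec I$.

\noindent\emph{Output:} {\tt true} if $J$ has no violation, and {\tt false} otherwise.
\begin{enumerate}
\item[1.] For each admissible row index $i$, each $N\in\mathcal S_i^{\sf row}$ and each $\varphi\in\{e_i^{\sf row},f_i^{\sf row}\}$ with $\varphi(N)\neq\varnothing$: if exactly one of $N$, $\varphi(N)$ lies in $J$, output {\tt false}.
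\item[2.] Do the same for each admissible column index.
\item[3.] Output {\tt true}.
\end{enumerate}
\end{myalgorithm}

\begin{theorem}[Splice criterion]\label{thm:splice}
Let $J$ be any ideal generated by a finite set $\mathcal G$ of monomials of degree at most $d$, where $d\geq 2$. Suppose $J$ has a violation, and take one of least degree $D$. After transposing if necessary, it comes from a row index $i$. Then:
\begin{itemize}
\item[(I)] One of its two members lies in $\mathcal S_i^{\sf row}$.
\item[(II)] If every $g\in\mathcal G$ has degree at most $\Sigma\leq d$ in the variables of rows $i,i+1$, then
\[D\leq d+\max\left\{1,\left\lfloor\frac{\Sigma+1}{3}\right\rfloor\right\}\leq\left\lfloor\frac{4d+1}{3}\right\rfloor .\]
\end{itemize}
\end{theorem}

The corresponding bound from \cite[Algorithm~3.5]{PSY} is $d+\Sigma+1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm outputs {\tt false} only on finding a violation. By Theorem~\ref{thm:splice}(I), it finds one whenever one exists. The number of monomials $N$ is at most
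\[(m-1)(r+2nr^2)+(n-1)(r+2mr^2)\leq 4mnr^2.\]
For each, Lemma~\ref{lemma:height} evaluates the operators in $O(m+n)$ operations, and a membership test in $J$ takes $O(mnr)$ operations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:splice}}
We use only that $J$ is closed under $e=e_i^{\sf row}$ and $f=f_i^{\sf row}$ in degrees less than $D$. The symmetry $\sigma$ exchanges $e$ with $f$, and exchanges the two kinds of splice. So we may assume the violation is
\[M\in J,\qquad M'=f(M)=\tau_jM\notin J .\]
In particular, no divisor of $M'$ lies in $J$.

Subtract the constant $h_M(j)$ from all height functions, and write $H$ for that of $M$. Since $j$ is the first maximum,
\begin{equation}\label{eqn:H}
H(t)\leq -1\ \text{ for } t<j,\qquad H(j)=0,\qquad H(t)\leq 0\ \text{ for } t>j .
\end{equation}
We use Lemma~\ref{lemma:height}(I),(II) and \eqref{eqn:change}, \eqref{eqn:H} freely. Every monomial to which we apply an operator below has degree less than $D$.

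\begin{claim}\label{claim:one}
If $u$ is a variable and $M/u\in J$, then either
\begin{itemize}
\item[(a)] $u=x_l$ with $l<j$, and $H(q)=-1$ for some $q<l$; or
\item[(b)] $u=y_l$ with $l\geq j$, and $H(p)=0$ for some $p>l$.
\end{itemize}
\end{claim}
\begin{proof}
We have $u\neq x_j$, since $M/x_j$ divides $M'$. The height function of $M/u$ is $H-\chi_l$ if $u=x_l$, is $H+\chi_{l+1}$ if $u=y_l$, and is $H$ otherwise. Unless (a) or (b) holds, its first maximum is still $j$. In that case $M'/u=f(M/u)\in J$, a contradiction.
\end{proof}

\begin{claim}\label{claim:two}
Let $1\leq q<l\leq j$, where $q$ is the largest index less than $l$ with $H(q)=-1$. Then $M/(x_l\tau_q)\notin J$.
\end{claim}
\begin{proof}
Suppose otherwise. The height function $H-\chi_l+\theta_q$ is negative before $q$, is $0$ at $q$, is at most $0$ strictly between $q$ and $j$, is $1$ at $j$, and is at most $1$ after $j$. So $f$ acts at $j$ and then at $q$. This gives $M'/x_l\in J$, a contradiction.
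\end{proof}

\begin{claim}\label{claim:three}
$M/(x_lx_{l'})\notin J$ for all $l\leq l'$.
\end{claim}
\begin{proof}
Suppose otherwise. By Claim~\ref{claim:one}, $l'<j$ and there is a largest $q<l$ with $H(q)=-1$. The function $H-\chi_l-\chi_{l'}$ is at most $-1$ before $q$, is $-1$ at $q$, and is at most $-2$ after $q$. So $e$ acts at $q$. Multiplying the result by $x_{l'}$ contradicts Claim~\ref{claim:two}.
\end{proof}

Write $M=gA$ with $g\in\mathcal G$. If no $y_l$ divides $A$, then Claims~\ref{claim:one} and~\ref{claim:three} show that $M=g$ or $M=x_lg$. Thus $M\in\mathcal S_i^{\sf row}$ and $D\leq d+1$, and we are done.

Otherwise, let $k$ be the largest index such that $y_k$ divides $A$. By Claim~\ref{claim:one}, $k\geq j$ and there is a least $p>k$ with $H(p)=0$. The first maximum of $H+\chi_{k+1}$ is $p$, so $f(M/y_k)=\tau_pM/y_k$. This monomial has height function $H_1=H+\chi_{k+1}-\theta_p$. Put $H_2=H_1-\theta_j$. Then:
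\[
\begin{array}{c|cccccc}
 & t<j & t=j & j<t\leq k & k<t<p & t=p & t>p\\ \hline
H_1 & H\leq -1 & 0 & H\leq 0 & H+1\leq 0 & 0 & H-1\leq -1\\
H_2 & H\leq -1 & -1 & H-2\leq -2 & H-1\leq -2 & -2 & H-3\leq -3
\end{array}
\]
The first maximum of $H_1$ is $j$. Hence
\[K:=f^2(M/y_k)=\tau_pM'/y_k\in J,\]
and $K$ has height function $H_2$. The last maxima of $H_2$ and $H_1$ are $j$ and $p$, respectively.

\begin{claim}\label{claim:four}
If $u$ is a variable and $K/u\in J$, then either
\begin{itemize}
\item[(c)] $u=x_l$ with $l\leq p$, and $H(q)=-1$ for some $k<q<l$; or
\item[(d)] $u=y_l$ with $l>p$, and $H(s)=0$ for some $s>l$.
\end{itemize}
\end{claim}
\begin{proof}
Assume that neither holds. There are four cases.

\smallskip\noindent
\emph{Case 1:} ($u=y_l$ with $j\leq l\leq p$). If $l=p$, then $K/u=M'/(x_py_k)$. If $l<p$, the last maximum of $H_2+\chi_{l+1}$ is $p$, so $e(K/u)=M'/(y_ky_l)$. Either way, a divisor of $M'$ lies in $J$, a contradiction.

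\smallskip\noindent
\emph{Case 2:} ($u=x_l$ with $l\leq j$, and $H(q)=-1$ for some $q<l$). Take $q$ largest, so $H\leq -2$ strictly between $q$ and $l$. By the table, the functions
\[H_2-\chi_l,\qquad H_2-\chi_l+\theta_q,\qquad H_1-\chi_l+\theta_q\]
have last maxima $q$, $j$, $p$, with values $-1$, $0$, $1$. So $e$ acts on $K/u$ at $q$, then at $j$, then at $p$. Hence $M/(y_kx_l\tau_q)\in J$. Multiplying by $y_k$ contradicts Claim~\ref{claim:two}.

\smallskip\noindent
\emph{Case 3:} ($u=x_l$ with $j<l\leq p$). Let $q$ be the largest index less than $l$ with $H_1(q)=0$. Then $q\geq j$, and $q\leq k$ because (c) fails. So $H(q)=0$, and $H\leq H_1\leq -1$ strictly between $q$ and $l$. The functions
\[H_2-\chi_l,\qquad H_1-\chi_l,\qquad H_1-\chi_l+\theta_q\]
have last maxima $j$, $q$, $p$, with values $-1$, $0$, $1$. So $e^3(K/u)=M/(y_kx_l\tau_q)$, and therefore $M/(x_l\tau_q)\in J$. The height function $H-\chi_l+\theta_q$ of this monomial is at most $0$ before $q$, is $1$ at $q$, and is at most $1$ after $q$. Applying $f$ gives $M/x_l\in J$. This contradicts Claim~\ref{claim:one}, as $l>j$.

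\smallskip\noindent
\emph{Case 4:} (All other $u$). One of the following holds:
\begin{itemize}
\item $u$ lies outside rows $i,i+1$, or $u=y_l$ with $l<j$, or $u=x_l$ with $l>p$;
\item $u=x_l$ with $l\leq j$, and $H\leq -2$ before $l$;
\item $u=y_l$ with $l>p$, and $H\leq -1$ after $l$.
\end{itemize}
In each instance, division by $u$ moves neither the last maximum of $H_2$ nor that of $H_1$. So $e^2(K/u)=M/(y_ku)$, and $M/u\in J$. But $u$ satisfies neither (a) nor (b) of Claim~\ref{claim:one}.
\end{proof}

\noindent\emph{Proof of (I):}
Write $K=g'B$ with $g'\in\mathcal G$. By Claim~\ref{claim:one} and the choice of $k$, the monomial $A$ involves only columns $\leq k$. So $M'_{>k}=M_{>k}=g_{>k}$. By Claim~\ref{claim:four}, $B$ involves only columns $>k$. So $M'_{\leq k}=y_kK_{\leq k}=y_kg'_{\leq k}$. Therefore
\[M'=y_k\,g'_{\leq k}\,g_{>k}\in\mathcal S_i^{\sf row}.\]

\noindent\emph{Proof of (II):}
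We assign to each variable of $A$ and of $B$, counted with multiplicity, its own matched bracket of $M$. Lemma~\ref{lemma:height}(III) gives the following.
\begin{itemize}
\item If $x_l$ divides $A$, then by (a) each {\tt )} in column $l$ is matched. Its partner is in a column less than $j$.
\item If $y_l$ divides $A$, then by (b) each {\tt (} in column $l$ is matched. Here $j\leq l\leq k$.
\item If $x_l$ divides $B$, then by (c) each {\tt )} in column $l$, except the last one when $l=p$, has its partner in a column strictly between $k$ and $p$. There are enough of these, since the exponent of $x_p$ in $K$ is one less than in $M$.
\item If $y_l$ divides $B$, then by (d) each {\tt (} in column $l$ is matched. Here $l>p$.
\end{itemize}
The four kinds of matched pair have their {\tt (} in disjoint sets of columns. So $M$ has at least $\deg A+\deg B$ matched pairs. It also has an unmatched bracket in column $j$.

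Let $\rho=\min\{\deg A,\deg B+1\}$. Since $M=gA$, $K=g'B$ and $M=y_kK/(\tau_j\tau_p)$, we have $D\leq d+\rho$, and $M$ has at most $\Sigma+\rho$ brackets. Hence
\[\Sigma+\rho\geq 2(\deg A+\deg B)+1\geq 4\rho-1 .\]
Thus $\rho\leq(\Sigma+1)/3$, and (II) follows.\qed

\section{The degree bound is sharp}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $d\geq 2$ and $D(d)=\lfloor(4d+1)/3\rfloor$.
\begin{itemize}
\item[(I)] Some monomial ideal generated in degrees at most $d$ has its first violation in degree $D(d)$.
\item[(II)] If $d\leq 3$ or $d\equiv 1\pmod 3$, it can be chosen to be an initial ideal of a Levi-stable ideal. For all other $d$, the same is true with $D(d)-1$ in place of $D(d)$.
\end{itemize}
\end{theorem}

We work in $\C[\Mat_{2,3}]$ with ${\bf L}=GL_2\times T_3$ and $\mm_j=\langle x_j,y_j\rangle$. Fix $p_0,q_0\geq 2$. Put
\[c=p_0+q_0-3,\qquad E_a=x_2^ay_2^{c-a},\qquad \mathfrak a=\mm_1^{p_0+1}+\mm_2^{c+1}+\mm_3^{q_0+1},\]
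and define
\[J(p_0,q_0)=\mathfrak a+\langle x_1y_3E_a,\ \ y_1^{a+1}y_3E_a,\ \ x_1x_3^{c-a+1}E_a\ :\ 0\leq a\leq c\rangle .\]
Call a triple of column sums \emph{mixed} if it is $(p,c,q)$ with $1\leq p\leq p_0$ and $1\leq q\leq q_0$. For any other triple, the monomials with those column sums are all in $\mathfrak a$ or all outside $J(p_0,q_0)$. For a mixed triple, the monomial
\begin{equation}\label{eqn:mixed}
M=x_1^{\alpha}y_1^{p-\alpha}\,E_a\,x_3^{q-\beta}y_3^{\beta}
\end{equation}
lies outside $J(p_0,q_0)$ exactly when
\begin{equation}\label{eqn:standard}
\alpha=\beta=0,\quad\text{or}\quad(\alpha=0<\beta\text{ and }p\leq a),\quad\text{or}\quad(\beta=0<\alpha\text{ and }q\leq c-a).
\end{equation}

\begin{lemma}\label{lemma:late}
The first violation of $J=J(p_0,q_0)$ has degree $2c+3$.
\end{lemma}
\begin{proof}
The operators preserve column sums, so only mixed triples matter. In degrees less than $2c+3$ we have $p+q\leq c+2$. We claim that \eqref{eqn:mixed} then lies in $J$ if and only if columns $1$ and $3$ each contain an unmatched bracket. The operators preserve this condition.

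The brackets of $x_1$ and $y_3$ are always unmatched, so the claim holds if $\alpha,\beta>0$. It holds if $\alpha=\beta=0$, since no unmatched {\tt (} precedes an unmatched {\tt )}. If $\alpha=0<\beta$, column $1$ has an unmatched bracket if and only if $p>a$ and $p+c-2a>q-\beta$. The first inequality implies the second, because it gives $p+c-2a\geq c+2-p\geq q$. This agrees with \eqref{eqn:standard}. The case $\beta=0<\alpha$ is symmetric.

Finally, consider $M_0=x_1y_1^{p_0-1}E_{p_0-2}\,x_3^{q_0}\in J$, of degree $2c+3$. Only its first bracket is unmatched. So $f(M_0)=y_1^{p_0}E_{p_0-2}\,x_3^{q_0}$, which is not in $J$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $F_a$ be the coefficient of $\xi^a$ in $(\xi x_1+y_1)(\xi x_2+y_2)^c(\xi x_3+y_3)$. The ideal $I=\mathfrak a+\langle F_0,\dots,F_{c+2}\rangle$ is ${\bf L}$-stable, and $\init_\prec I=J(p_0,q_0)$ for every diagonal order $\prec$.
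\end{proposition}
\begin{proof}
The $F_a$ span a copy of ${\rm Sym}^{c+2}(\C^2)$, so $I$ is ${\bf L}$-stable. For $0\leq a\leq c$, the lead monomial of $F_{a+1}$ is $x_1y_3E_a$. Let $F'_a$ be the coefficient of $\xi^a$ in $(\xi x_2+y_2)^c(\xi x_3+y_3)$. Since $F_a=x_1F'_{a-1}+y_1F'_a$, induction on $a$ gives $y_1^{a+1}F'_a\in\langle F_0,\dots,F_{c+2}\rangle$. This element has lead monomial $y_1^{a+1}y_3E_a$. The symmetry $\sigma$ permutes the $F_a$ and takes diagonal orders to diagonal orders, so it supplies the third family of generators. Thus $J(p_0,q_0)\subseteq\init_\prec I$.

It remains to compare dimensions. For column sums that are not mixed, both $I$ and $J(p_0,q_0)$ agree with $\mathfrak a$. For a mixed triple $(p,c,q)$ we have $p,q\leq c+1$. By \eqref{eqn:standard}, the number of monomials of $J(p_0,q_0)$ with these column sums is
\[(p+1)(q+1)(c+1)-(c+1)-q(c+1-p)-p(c+1-q)=(c+3)pq .\]
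The corresponding component of $I$ is spanned by the products of the $c+3$ polynomials $F_a$ with the $pq$ monomials of column sums $(p-1,0,q-1)$. So the containment is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Adding a third row as its own Levi block and multiplying an ideal by $z_{31}^s$ raises both the generator degrees and the degree of the first violation by $s$. So it suffices to treat $d=2$ and $d=3t+1$ with Levi-stable ideals, and $d=3t+2$ with monomial ideals, for $t\geq 1$.

For $d=2$, use $\langle y_1x_3\rangle$, an initial ideal of $\langle x_1y_3-y_1x_3\rangle$. It has no violation in degree $2$, and has the violation $\{y_1x_2x_3,\,y_1x_2y_3\}$ \cite[Example~2.8]{PSY}.

For $d=3t+1$, use $J(t+1,t+1)$, where $c=2t-1$. Discarding redundant generators leaves degrees at most $3t+1$. The first violation has degree $4t+1=D(d)$, and Proposition~\ref{prop:realize} applies.

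For $d=3t+2$, take $c=2t$ and
\[J'=J(t+2,t+1)+\langle y_1^{t+1}E_a: t+1\leq a\leq c\rangle .\]
The generators $y_1^{a+1}y_3E_a$ with $a>t$ are now redundant, as are the $x_1x_3^{c-a+1}E_a$ with $c-a>t$. So $J'$ is generated in degrees at most $3t+2$. Outside $\mathfrak a$, the second summand consists of the monomials with second column sum $c$ and at least $t+1$ matched pairs between columns $1$ and $2$. This set is closed under $e$ and $f$, and does not contain $f(M_0)$. By Lemma~\ref{lemma:late}, the first violation of $J'$ has degree $4t+3=D(d)$.
\end{proof}

\section{Choosing the term order is NP-complete}\label{sec:NP}

When no term order is given, the algorithm of \cite{PSY} runs through all initial ideals. A \emph{universal} Gr\"obner basis is one that is Gr\"obner for every term order. Even with such a basis in hand, the problem is hard.

\begin{theorem}\label{thm:NP}
The following problem is NP-complete: given ${\bf L}$ and a universal Gr\"obner basis over $\mathbb Q$ of an ${\bf L}$-stable ideal $I$, decide whether $I$ is bicrystalline for some term order.
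\end{theorem}

The hypotheses on the input are taken as a promise.

\begin{proof}
A certificate is a choice of one term from each basis element. On a finite set of monomials, every term order agrees with a nonnegative weight order \cite[Chapter~1]{Sturmfels}. So linear programming checks that the choice comes from a term order, and Theorem~\ref{thm:main} finishes the verification. Thus the problem is in NP.

For hardness we reduce from 3SAT, with three distinct variables in each clause. Along the diagonal of a square matrix $Z$, place the block $\left[\begin{smallmatrix}x_1&x_2\\y_1&y_2\end{smallmatrix}\right]$, then a $2\times2$ block for each Boolean variable $v$, then one entry $w_C$ for each clause $C$. Let $T_v$ and $F_v$ be the diagonal and antidiagonal products of the block of $v$. Let ${\bf L}$ have a $GL_2$ block on the first two rows, and all other blocks of size one. The eight terms of
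\[a_C=w_C\prod_{v\in C}(T_v+F_v)\]
correspond to the truth assignments of the variables of $C$. Form $b_C$ from $a_C$ by deleting the term that falsifies $C$. Let $I$ be generated by all monomials of degree $10$ and, for each $C$, the degree $9$ polynomials
\[a_Cx_1x_2,\qquad a_Cy_1y_2,\qquad P_C=a_C(x_1y_2+y_1x_2),\qquad Q_C=b_C(x_1y_2-y_1x_2).\]
This ideal is ${\bf L}$-stable. In degree $9$, its only multigraded components of dimension greater than one are the spans of $P_C,Q_C$. An element of this span that omits a monomial of $P_C$ is a scalar multiple of $Q_C$ or of $P_C\pm Q_C$. Hence the generators together with all $P_C\pm Q_C$ form a universal Gr\"obner basis, of polynomial size. Violations can occur only in degree $9$.

A term order defines an assignment, in which $v$ is true if $T_v\succ F_v$. Let $\alpha$ and $\beta$ be the lead monomials of $a_C$ and $b_C$. Then $\alpha=\beta$ if and only if this assignment satisfies $C$. Note that $f$ sends $x_1x_2\mapsto x_1y_2\mapsto y_1y_2$, while $e$ and $f$ both send $y_1x_2$ to $\varnothing$.

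Suppose $\alpha\neq\beta$. The degree $9$ monomials of $\init_\prec I$ divisible by $w_C$ are $\alpha x_1x_2$, $\alpha y_1y_2$, $\alpha\mu$ and $\beta\mu$, where $\mu$ is the larger of $x_1y_2$ and $y_1x_2$. If $\mu=y_1x_2$, then $\{\alpha x_1x_2,\alpha x_1y_2\}$ is a violation. Otherwise $\{\beta x_1x_2,\beta x_1y_2\}$ is. So $I$ can be bicrystalline only if the formula is satisfiable.

Conversely, a satisfying assignment is induced by a lexicographic order whose four smallest variables are $x_1,x_2,y_1,y_2$. The lead monomials of $P_C\pm Q_C$ are then $\alpha x_1y_2$ and $\alpha y_1x_2$. Together with $\alpha x_1x_2$ and $\alpha y_1y_2$, they form a set closed under $e$ and $f$. So $I$ is bicrystalline.
\end{proof}

\section{The ballot rule for all Levi-stable ideals}\label{sec:LR}

\subsection{Statement of the rule}
Let $U\leq{\bf L}$ be the subgroup of upper unitriangular pairs. For an ${\bf L}$-representation $W$, let $c^W_\lm$ be the multiplicity of the irreducible of highest weight $\lm$. It is the dimension of the $\lm$ weight space of $W^U$.

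Let $\HH$ be the set of monomials sent to $\varnothing$ by every admissible raising operator, and let $\HH_\lm$ be those of multidegree $\lm$. Under RSK, $\HH_\lm$ corresponds to the pairs of Littlewood--Richardson tableaux of content $(\underline\lambda,\underline\mu)$ \cite[Proposition~4.28]{PSY}. The rule \cite[Theorem~5.4]{PSY} states that if $I$ is bicrystalline for $\prec$, then
\begin{equation}\label{eqn:PSYrule}
c^I_\lm=\#(\HH_\lm\cap\Mat_\prec I),\qquad c^{R/I}_\lm=\#(\HH_\lm\smallsetminus\Mat_\prec I).
\end{equation}
The hypothesis is needed there \cite[Example~5.9]{PSY}. It can be dropped if divisibility of monomials is replaced by divisibility within $\HH$.

\begin{theorem}[The general multiplicity rule]\label{thm:LR}
Let $I$ be any ${\bf L}$-stable ideal and $\prec$ any antidiagonal order. There are finitely many highest weight vectors in $I$, with lead monomials $N_1,\dots,N_s$, such that for all $\lm$,
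\begin{align*}
c^{I}_\lm&=\#\{M\in\HH_\lm : M/N_a\in\HH\text{ for some }a\},\\
c^{R/I}_\lm&=\#\{M\in\HH_\lm : M/N_a\notin\HH\text{ for all }a\}.
\end{align*}
If $I$ is bicrystalline for $\prec$, these are the same sets as in \eqref{eqn:PSYrule}.
\end{theorem}

Reading Littlewood--Richardson tableaux from lead monomials of highest weight vectors is an idea of R.~Howe--E.-C.~Tan--J.~Willenbring \cite{HTW}. See also C.~Manon's \cite{Manon} for toric degenerations of Levi branching algebras.

\subsection{Proof of Theorem~\ref{thm:LR}}
We first show that
\begin{equation}\label{eqn:sagbi}
\Mat_\prec(R^U)=\HH .
\end{equation}
Fix an admissible row index $i$. Let $U_i\leq U$ consist of the substitutions $y_k\mapsto y_k+\zeta x_k$, for $\zeta\in\C$. If $e(M)=\varnothing$, every $y_k$ in $M$ is matched with some $x_l$, $l>k$. Replace each such pair $y_kx_l$ by the minor $y_kx_l-x_ky_l$. The result is a $U_i$-invariant with lead monomial $M$.

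These invariants are linearly independent. Apply \eqref{eqn:PSYrule} to the zero ideal and the Levi group whose only admissible index is $i$. It shows that they are as numerous in each multidegree as the dimension of $R^{U_i}$. So they form a basis, and $e$ sends the lead monomial of every $U_i$-invariant to $\varnothing$. The same holds for columns. This gives $\subseteq$ in \eqref{eqn:sagbi}. Equality follows by counting, from \eqref{eqn:PSYrule} for the zero ideal and ${\bf L}$.

By Lemma~\ref{lemma:height}(II), $\HH$ is defined by finitely many homogeneous linear inequalities with integer coefficients. By Gordan's lemma it is a finitely generated monoid, so $\C[\HH]$ is Noetherian. Since $I^U$ is an ideal of $R^U$, \eqref{eqn:sagbi} shows that $\Mat_\prec(I^U)$ spans an ideal of $\C[\HH]$. Hence
\[\Mat_\prec(I^U)=N_1\HH\cup\dots\cup N_s\HH\]
for some $N_1,\dots,N_s$. Counting elements of multidegree $\lm$ gives the first formula. The second follows from $R\cong I\oplus R/I$. Finally, $\Mat_\prec(I^U)\subseteq\HH\cap\Mat_\prec I$, and \eqref{eqn:PSYrule} forces equality when $I$ is bicrystalline.\qed

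\begin{remark}
The $N_a$ are computable. Lifting generators of $\HH$ to $R^U$ gives a finite SAGBI basis of $R^U$. Elimination then gives generators of $I\cap R^U$. The $N_a$ are the lead monomials of a SAGBI--Gr\"obner basis of this ideal; for algorithms see \cite{Miller} and \cite[Chapter~11]{Sturmfels}.
\end{remark}

\subsection{Duality}
Give $R$ the classical apolarity form, in which distinct monomials are orthogonal and $\langle M,M\rangle=\prod M_{ij}!$. For a term order $\prec$, let $\prec^*$ be the term order that compares degrees first and reverses $\prec$ within each degree. It is antidiagonal exactly when $\prec$ is diagonal.

\begin{lemma}\label{lemma:dual}
If $W\subseteq R$ is an ${\bf L}$-stable subspace, then $W^\perp$ is ${\bf L}$-stable and isomorphic to $R/W$. Moreover, $\Mat_{\prec^*}(W^\perp)$ is the complement of $\Mat_\prec W$.
\end{lemma}
\begin{proof}
The adjoint of multiplication by $z_{ij}$ is $\partial/\partial z_{ij}$. So the operators by which the Lie algebra of ${\bf L}$ acts are closed under adjoints, and $W^\perp$ is stable. In each multidegree, $W$ and $W^\perp$ have complementary dimensions. Thus $W^\perp$ and $R/W$ have the same character.

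Suppose homogeneous $F\in W$ and $G\in W^\perp$ satisfy $\init_\prec F=\init_{\prec^*}G$. Then this is their only common monomial, so $\langle F,G\rangle\neq0$, which is absurd. The two sets are therefore disjoint, and hence complementary.
\end{proof}

\begin{corollary}\label{cor:ineq}
Let $I$ be ${\bf L}$-stable. Then $\#(\HH_\lm\cap\Mat_\prec I)$ is at least $c^I_\lm$ if $\prec$ is antidiagonal, and at most $c^I_\lm$ if $\prec$ is diagonal.
\end{corollary}
\begin{proof}
For an ${\bf L}$-stable subspace $W$ and an antidiagonal order, \eqref{eqn:sagbi} gives $c^W_\lm\leq\#(\HH_\lm\cap\Mat_\prec W)$. For the first claim take $W=I$. For the second, take $W=I^\perp$ with the order $\prec^*$, and use Lemma~\ref{lemma:dual}.
\end{proof}

\begin{example}[Partial Gr\"obner bases]
Suppose $J\subseteq\init_\prec I$ is a monomial ideal with no violation. Following a question of W.~Graham, \cite[Problem~5.11]{PSY} asks whether $c^I_\lm\geq\#(\HH_\lm\cap J)$. By Corollary~\ref{cor:ineq}, this is true for diagonal orders.

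It is false for antidiagonal orders. Let $I\subseteq\C[\Mat_{2,2}]$ be the smallest $GL_2\times GL_2$-stable ideal containing $z_{11}^2$. It contains $z_{11}z_{22}+z_{12}z_{21}$, so we may take $J=\langle z_{12}z_{21}\rangle$. The monomials of $J$ are those with a matched pair, so $J$ has no violation. Now $z_{12}z_{21}\in\HH_{(1,1)|(1,1)}\cap J$, whereas $c^I_{(1,1)|(1,1)}=0$.
\end{example}

\section{GL-stable bicrystalline ideals are classified by dominance order}\label{sec:GL}

Let ${\bf L}=GL_m\times GL_n$, and assume without loss that $m\leq n$. All partitions in this section have at most $m$ parts. The Cauchy decomposition is $R=\bigoplus_\lambda R_\lambda$, where the $R_\lambda\cong V_\lambda\boxtimes V_\lambda$ are distinct irreducibles. So every ${\bf L}$-stable subspace is $R_{\mathcal P}=\bigoplus_{\lambda\in\mathcal P}R_\lambda$ for a set $\mathcal P$ of partitions. Let $\mathcal P_d$ be its members of size $d$. \emph{Upper} and \emph{lower} sets refer to dominance order on partitions of $d$, in which $(d)$ is largest.

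\begin{theorem}\label{thm:GL}
An ideal $I=R_{\mathcal P}$ is bicrystalline for some term order if and only if
\begin{itemize}
\item[(I)] every $\mathcal P_d$ is a lower set, or
\item[(II)] every $\mathcal P_d$ is an upper set.
\end{itemize}
In case (I) every antidiagonal order works. In case (II) every diagonal order works.
\end{theorem}

The sufficiency of (I) is \cite[Proposition~8.12]{PSY}, which rests on work of W.~Bruns--A.~Conca \cite{BC}.

Call a set $\mathcal Q$ of partitions of $d$ \emph{$\prec$-good} if $\Mat_\prec R_{\mathcal Q}$ is the set of monomials with RSK shape in $\mathcal Q$. The connected components under the operators are the sets of monomials of a fixed RSK shape \cite[Proposition~4.15]{PSY}. The component of shape $\lambda$ has the character of $R_\lambda$. So $I$ is bicrystalline for $\prec$ if and only if every $\mathcal P_d$ is $\prec$-good. By Lemma~\ref{lemma:dual},
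\begin{equation}\label{eqn:good}
\mathcal Q\text{ is $\prec$-good}\iff\text{the complement of $\mathcal Q$ is $\prec^*$-good}.
\end{equation}

\begin{lemma}\label{lemma:lower}
Suppose $\mathcal Q\neq\emptyset$ is $\prec$-good and $(d)\notin\mathcal Q$. Then the lead term of every $m\times m$ minor is its antidiagonal term, and $\mathcal Q$ is a lower set.
\end{lemma}
\begin{proof}
For a square submatrix $Y$ of $Z$, let $A_\mu(Y)$ be the monomial with exponents $\mu_1,\mu_2,\dots$ down the antidiagonal of $Y$. Its RSK shape is $\mu$.

Choose $\mu\in\mathcal Q$ with the fewest parts, say $\ell\geq2$. Let $Y$ be any $\ell\times\ell$ submatrix. Then $A_\mu(Y)$ is the lead monomial of a multihomogeneous $F\in R_{\mathcal Q}$, which involves only variables of $Y$. Each $R_\lambda$ with $\lambda\in\mathcal Q$ lies in the ideal of $\ell\times\ell$ minors, since its highest weight vector does. Hence $\det Y$ divides $F$. So the lead term of $\det Y$ divides $A_\mu(Y)$, and it is the antidiagonal term.

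A non-antidiagonal term of an $m\times m$ minor is divisible by a non-antidiagonal term of an $\ell\times\ell$ minor. Replacing the latter by the antidiagonal term gives a larger term of the same $m\times m$ minor. This proves the first assertion.

Now let $Y$ be $m\times m$, with antidiagonal term $A$. Let $\nu\notin\mathcal Q$ be a partition of $d$, and write $A_\nu=A_\nu(Y)$. Suppose $N$ has the same multidegree as $A_\nu$. Then $NA^d/A_\nu$ is supported on $Y$ and has all row and column sums there equal to $d$. By the Birkhoff--K\"onig theorem, it is a product of $d$ monomials of $\det Y$. Thus $NA^d/A_\nu\preceq A^d$, that is, $N\preceq A_\nu$. So $A_\nu$ is the largest monomial of its multidegree. Since $A_\nu\notin\Mat_\prec R_{\mathcal Q}$, it appears in no element of $R_{\mathcal Q}$.

Suppose $\lambda$ dominates $\nu$. Let $Y'$ be $Y$ with its columns reversed. The trace of $Y'$ on $V_\lambda$ is a sum of matrix coefficients of $V_\lambda$, so it lies in $R_\lambda$. When $Y'$ is diagonal, this trace is the Schur polynomial $s_\lambda$. Hence its coefficient of $A_\nu$ is the Kostka number $K_{\lambda\nu}>0$. Therefore $\lambda\notin\mathcal Q$, and $\mathcal Q$ is a lower set.
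\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
($\Leftarrow$) Let $\mathcal Q$ be a lower set. By \cite[Theorem~5.2 and Corollary~5.3]{BC}, the standard bitableaux with shapes in $\mathcal Q$ span an ${\bf L}$-stable space. Its lead monomials, under any antidiagonal order, are the monomials with RSK shape in $\mathcal Q$. (See \cite[Theorems~8.9 and~8.11]{PSY} for these conventions.) By its character, this space is $R_{\mathcal Q}$. So lower sets are good for antidiagonal orders. By \eqref{eqn:good}, upper sets are good for diagonal orders.

($\Rightarrow$) Consider a $\mathcal P_d$ that is neither empty nor everything; this forces $m\geq2$. If $(d)\notin\mathcal P_d$, Lemma~\ref{lemma:lower} shows that $\mathcal P_d$ is a lower set, and that the antidiagonal is the $\prec$-largest term of each maximal minor. If $(d)\in\mathcal P_d$, apply the lemma to the complement and $\prec^*$. Then $\mathcal P_d$ is an upper set, and the antidiagonal is the $\prec$-smallest term of each maximal minor. The two situations cannot both occur for one order.
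\end{proof}

Let $I_\lambda$ be the ideal generated by $R_\lambda$. The next result answers \cite[Problem~8.17]{PSY}. Columns and rectangles of height $m$ were treated in \cite[Corollary~8.19]{PSY}, and the case of a single row is noted in \cite[Section~2]{PSS}.

\begin{corollary}
$I_\lambda$ is bicrystalline for some term order if and only if $\lambda$ has one row or $\lambda_1-\lambda_m\leq1$.
\end{corollary}
\begin{proof}
By \cite{DEP}, $I_\lambda=R_{\mathcal P}$ with $\mathcal P=\{\mu:\mu\supseteq\lambda\}$. If $I_\lambda$ is bicrystalline, then $\mathcal P_{|\lambda|}=\{\lambda\}$ is an upper or a lower set. So $\lambda$ is the largest or the smallest partition of its size, which is the stated condition.

Conversely, if $\lambda$ has one row, $\mathcal P$ is defined by $\mu_1\geq\lambda_1$, and (II) holds. Otherwise $\lambda=((q+1)^a,q^{m-a})$ with $0\leq a<m$. Then $\mathcal P$ is defined by $\mu_m\geq q$ and, if $a>0$, by $\mu_a+\dots+\mu_m>(m-a+1)q$. Both conditions persist going down in dominance order, so (I) holds.
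\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} starts from a Gr\"obner basis of an ideal known to be Levi-stable. It does not speed up the computation of that basis, or the stability test \cite[Algorithm~3.2]{PSY}.

Two questions about the degree bound remain. First, for Levi-stable ideals with $d\geq5$ and $d\not\equiv1\pmod3$, we have not determined whether the optimal bound is $D(d)$ or $D(d)-1$. Second, the ideals of Proposition~\ref{prop:realize} use diagonal orders. We do not know if a smaller bound holds for antidiagonal initial ideals of Levi-stable ideals.

\end{document}
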